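\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title[Simple modules of ortho-symplectic supergroups]
{Simple modules of the ortho-symplectic supergroups via Gauss decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the Shu--Wang classification of the
simple $SpO(2n|\ell)$-modules in characteristic $p>2$. The highest
weight matrix coefficient is computed by Gaussian elimination, and the
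number from the Mullineux algorithm which governs the classification
is identified with the order of a pole. The coincidence with the
classification of simple polynomial $GL(n|m)$-modules is also
explained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The finite-dimensional simple modules of the complex ortho-symplectic
Lie superalgebras were classified by Kac \cite{Kac}. Over an
algebraically closed field $k$ of characteristic $p>2$, the problem
for the supergroup $G=SpO(2n|\ell)$ was solved by Shu and Wang
\cite[Theorem~5.3]{SW}. Besides being dominant for the even subgroup,
a highest weight $\la$ has to satisfy one inequality
$j(\la^+)\le\la_{-1}$, where $j$ comes from Xu's form \cite{Xu} of the
Mullineux algorithm. Brundan and Kujawa \cite{BKu} had found the same
inequality for the simple polynomial $GL(n|m)$-modules, and this
coincidence was pointed out as a puzzle in \cite{SW}.

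The proof in \cite{SW} first passes from $G$ to its superalgebra of
distributions, by means of a Chevalley basis, a Kostant form and an
equivalence of categories. It then uses odd reflections in a larger
supergroup, the Mullineux involution, and a Steinberg tensor product
theorem. Later Cheng, Shu and Wang \cite{CSW} gave a criterion for
finite-dimensionality valid for all supergroups of basic type, and
worked it out for the exceptional ones. That criterion again rests on
the equivalence of categories and on odd reflections, now combined
with a local finiteness argument.

\subsection{}
The purpose of this paper is to prove the theorem of Shu and Wang,
for odd and even $\ell$ together, with none of these tools.

As for reductive groups, $\la$ is the highest weight of a simple
module exactly when the function $u^-tu^+\mapsto\la(t)$ on the big
cell is regular on $G$. This function is a monomial in the pivots of
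Gaussian elimination, and it depends only on the upper left corner, of
size $(n|m)$, of a matrix in $G$. The question of its regularity
reduces to the single matrix
\[
\begin{bmatrix} z&\eta\\ \xi&I_m\end{bmatrix},
\]
where $z$ is an even variable, $\xi$ is an odd column and $\eta$ is an
odd row. There the function equals $z^{\la_{-1}}$ times a polynomial
in $z^{-1}$, and one step of elimination shows that the degree of this
polynomial obeys the recursion for $j(\la^+)$. This computation yields
both the necessity and the sufficiency of the inequality.

Apart from generalities on supermatrices and comodules, the proof uses
only textbook commutative algebra and the connectedness of $Sp(2n)$
and $SO(\ell)$. No result of \cite{SW}, \cite{BKu} or \cite{CSW} is
assumed.

\subsection{}
In Section~\ref{sec:criterion}, we set up the regularity criterion.
The argument is the classical one of \cite[II.2]{Jan}, and its super
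version is well known (cf. \cite{BK, Zu, Shi}). It is included with
proofs to keep the paper self-contained.

In Section~\ref{sec:pole}, we identify $j(\mu)$ with the order of a
pole. The recursion for $j$ which we need is due to Brundan and Kujawa
\cite[Lemma~6.2]{BKu}, and we reprove it from the definition.

In Section~\ref{sec:classif}, we deduce the classification. The
function we study is familiar for general linear supergroups. It is
the highest vector, a product of minors, of the induced modules
studied by Zubkov \cite{Zu} and Marko \cite{Mar}. In characteristic
zero, Cheng and Wang \cite{CW} obtained highest weight vectors in Howe
duality by dividing products of determinants by powers of a
determinant, and Bi, Chen, Wang and Wang \cite{BCWW} study such
vectors through the Gauss decomposition. What appears to be new here
is the order of the pole in characteristic $p$
(Proposition~\ref{prop:pole}) and the reduction of the
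ortho-symplectic classification to it.

\medskip
{\em Convention.} The field $k$ is algebraically closed of
characteristic $p>2$, and $A$ denotes an arbitrary commutative
superalgebra over $k$. Modules are rational supermodules. As in
\cite{SW}, isomorphisms need not be even, so a module is isomorphic to
its parity shift.

\section{A criterion for highest weights}\label{sec:criterion}

\subsection{Gauss decomposition}
Consider square matrices $x$ over $A$ indexed by an ordered set whose
elements $i$ carry parities $|i|$, with $x_{ii'}$ of parity
$|i|+|i'|$. The even indices and the odd indices each cut out a
submatrix with even entries. Let $h(x)$ be the product of all the
leading principal minors of these two submatrices.

A {\em Gauss decomposition} is a factorization $x=u^-tu^+$ with $u^-$
lower unitriangular, $t$ invertible diagonal and $u^+$ upper
unitriangular. It is unique, and the diagonal entries $t_1,\dots,t_r$
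of $t$ are the {\em pivots} of $x$. It exists if and only if $h(x)$ is
invertible. Indeed, elimination works over any ring as long as the
pivots are invertible, and invertibility can be tested modulo the nil
ideal generated by $A_{\bar1}$. For such $x$ and $\mu\in\Z^r$, set
\[
f_\mu(x):=t_1^{\mu_1}\cdots t_r^{\mu_r}.
\]
We will use three familiar rules.
\begin{enumerate}
\item[(G1)] Multiplying $x$ on the left (resp. right) by an invertible
lower (resp. upper) triangular matrix multiplies the pivots by the
diagonal entries of that matrix.
\item[(G2)] If
$x=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ with $a$
square of any size, the pivots of $x$ are those of $a$ followed by
those of $d-ca^{-1}b$.
\item[(G3)] If all indices have the same parity and
$D_1,\dots,D_r$ are the leading principal minors of $x$, then
$f_\mu(x)=\prod_i D_i^{\mu_i-\mu_{i+1}}$, where $\mu_{r+1}=0$. For a
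partition $\mu$, this is a polynomial in the entries of $x$.
\end{enumerate}

\subsection{The supergroup $SpO(2n|\ell)$}
Let $n,\ell\ge1$, with $\ell=2m$ or $2m+1$, and put $r=n+m$. We order
a basis of $k^{2n|\ell}$ so that the first $n$ and the last $n$
vectors are even and the middle $\ell$ vectors are odd. Let
$\mathfrak J$ be the antidiagonal matrix whose antidiagonal entries
are $-1$ in the last $n$ rows and $1$ in the other rows. The
supergroup $G=SpO(2n|\ell)$ is given by
\[
G(A)=\{g\in GL(2n|\ell;A)\mid g^{st}\mathfrak Jg=\mathfrak J,\
\Ber(g)=1\}.
\]
Here the supertranspose $g^{st}$ is the transpose of $g$ with the
entries lying in an odd row and an even column negated; it satisfies
$(g_1g_2)^{st}=g_2^{st}g_1^{st}$. Up to the order of the basis, this
is the definition in \cite{SW}. The group
$G(k)=Sp(2n,k)\times SO(\ell,k)$ is an irreducible variety.

Let $T$, $U^+$ and $U^-$ be the subgroups of diagonal, upper
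unitriangular and lower unitriangular matrices in $G$. The first $r$
diagonal entries form a basis
$\delta_{-n},\dots,\delta_{-1},\delta_1,\dots,\delta_m$ of the
character group $X(T)$. We identify $\la=\sum_i\la_i\delta_i$ with the
sequence $(\la^-;\la^+)\in\Z^r$, where
\[
\la^-=(\la_{-n},\dots,\la_{-1}),\qquad \la^+=(\la_1,\dots,\la_m),
\]
and we order $X(T)$ lexicographically. The weights of the basis
vectors of $k^{2n|\ell}$ are then strictly decreasing. For $\ell\ne2$,
$B=TU^+$ is the standard Borel subgroup of \cite{SW}.

Let $Mat_{n|m}$ be the superscheme of matrices with $n$ even indices
followed by $m$ odd ones. Taking the upper left $r\times r$ corner
defines a morphism
\[
\kappa:G\longrightarrow Mat_{n|m}.
\]
The first $r$ and the last $r$ basis vectors span isotropic subspaces
which are dual to each other. Letting $x\in GL(n|m;A)$ act naturally
on the first, contragrediently on the second, and trivially on the
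remaining basis vector if $\ell$ is odd, we get a block diagonal
element $\hat x\in G(A)$. Clearly
\begin{equation}\label{eq:levi}
\kappa(\hat x\,g\,\hat y)=x\,\kappa(g)\,y.
\end{equation}

\subsection{The big cell}
Let $\Omega\subset G$ be the open subscheme on which $h$ is
invertible, so that $k[\Omega]=k[G][h^{-1}]$.

\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item Multiplication $U^-\times T\times U^+\to\Omega$ is an
isomorphism.
\item An even element of $k[G]$ which is not nilpotent is not a zero
divisor. In particular, $k[G]\to k[\Omega]$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We must show that the Gauss factors of $g\in\Omega(A)$ lie in
$G(A)$. The automorphism
$x\mapsto\mathfrak J^{-1}(x^{st})^{-1}\mathfrak J$ of $GL(2n|\ell;A)$
fixes $g$, and it preserves the subgroups of lower unitriangular, of
diagonal, and of upper unitriangular matrices. By uniqueness it fixes
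each factor of $g$. The unitriangular factors have Berezinian $1$,
hence so does the diagonal one.

(2) The ring $k[G]_{\bar0}$ is finitely generated, its reduced
spectrum is the irreducible variety $G(k)$, and $k[G]$ is a finite
module over it. The associated primes of this module, other than the
nilradical, define finitely many nonempty proper closed subsets of
$G(k)$. Their union is a proper subset stable under all translations,
so it is empty. Thus the nilradical is the only associated prime. The
last assertion follows since $h(1)=1$.
\end{proof}

From now on we regard $k[G]$ as a subalgebra of $k[\Omega]$. For
$\la\in X(T)$, define $\varphi_\la\in k[\Omega]$ by
$\varphi_\la(u^-tu^+)=\la(t)$. By (G2),
\begin{equation}\label{eq:corner}
\varphi_\la(g)=f_\la(\kappa(g))\qquad\text{for } g\in\Omega(A).
\end{equation}

\subsection{Highest weight modules}
Let $M$ be a $G$-module and $v\in M_\mu$. Then
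\begin{equation}\label{eq:raise}
uv-v\in\bigoplus_{\pm(\nu-\mu)>0}M_\nu\otimes A
\qquad\text{for } u\in U^\pm(A).
\end{equation}
Indeed, a coordinate of the $M_\nu$-component of $uv$ is a function
$c\in k[U^\pm]$ with $c(tut^{-1})=(\nu-\mu)(t)\,c(u)$. On the other
hand, $k[U^\pm]$ is generated by off-diagonal matrix entries, whose
weights in this sense are all positive for $U^+$ and all negative for
$U^-$.

A simple $G$-module is finite-dimensional, and we call its largest
weight its {\em highest weight}. By \eqref{eq:raise}, vectors of this
weight are fixed by $U^+$. Let $X^\dag(T)$ be the set of highest
weights of simple $G$-modules.

\begin{proposition}\label{prop:criterion}
A weight $\la$ lies in $X^\dag(T)$ if and only if
$\varphi_\la\in k[G]$. In that case there is, up to isomorphism,
exactly one simple $G$-module $L(\la)$ of highest weight $\la$.
\end{proposition}

\begin{proof}
Let $G$ act on $k[G]$ by right translations. Suppose that $L$ is
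simple of highest weight $\la$. After a parity shift we can choose an
even vector $v\in L_\la$ and an even linear form $\psi$ on $L$ with
$\psi(v)=1$ which vanishes on the other weight spaces. The map
$L\to k[G]$ sending $w$ to the function $g\mapsto\psi(gw)$ is a
$G$-homomorphism. By \eqref{eq:raise} we have
$\psi(u^-tu^+v)=\la(t)$, so it sends $v$ to $\varphi_\la$. Hence
$\varphi_\la\in k[G]$, and $L$ is isomorphic to the submodule
generated by $\varphi_\la$. This also proves the uniqueness.

Conversely, suppose that $\varphi_\la\in k[G]$. The functions
$f\in k[G]$ with $f(u^-tg)=\la(t)f(g)$ identically on
$U^-\times T\times G$ form a submodule $H$. By Lemma~\ref{lem:cell}
this identity can be checked on $U^-\times T\times\Omega$, so
$\varphi_\la\in H$. Choose a simple submodule of $H$ and a nonzero
vector $f$ of its highest weight. As $f$ is fixed by $U^+$, we have
$f(u^-tu^+)=\la(t)f(1)$. Thus $f$ is a multiple of $\varphi_\la$,
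which has weight $\la$.
\end{proof}

\begin{remark}
In \cite{SW}, $L(\la)$ denotes the simple quotient of the Verma module
$\Dist(G)\otimes_{\Dist(B)}k_\la$. The two meanings agree for
$\la\in X^\dag(T)$. By Lemma~\ref{lem:cell}(2) and Krull's
intersection theorem, the powers of the augmentation ideal of $k[G]$
intersect in zero. So $\Dist(G)$ separates the elements of $k[G]$, and
every $\Dist(G)$-submodule of a $G$-module is a $G$-submodule. Our
$L(\la)$ is therefore simple over $\Dist(G)$, and it contains a
$B$-eigenvector of weight $\la$.
\end{remark}

\section{The number $j(\mu)$ as the order of a pole}\label{sec:pole}

\subsection{Combinatorics of the $p$-rim}
The {\em rim} of a partition $\mu$ consists of the cells $(i,c)$ of
its Young diagram for which $(i+1,c+1)$ is outside the diagram. It is
a path which starts at the bottom of the first column, and which moves
up from the last cell of a row and to the right from any other cell.
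Its first $p$ cells form the first {\em $p$-segment}. Each further
$p$-segment consists of $p$ consecutive cells, beginning with the
first cell of the rim strictly to the right of the preceding segment.
The last segment may be cut short by the end of the rim. The union of
the segments is the {\em $p$-rim}.

A cell of the $p$-rim is {\em $p$-removable} if it is the last cell of
its row and is not the $p$-th cell of its segment. The number of
$p$-removable cells is denoted by $j(\mu)$. In particular,
$j(\emptyset)=0$.

\begin{lemma}[cf. {\cite[Lemma~6.2]{BKu}}]\label{lem:j}
Let $\mu=(\mu_1,\dots,\mu_m)$ be a partition and
$\nu=(\mu_2,\dots,\mu_m)$. Then
\[
j(\mu)=\begin{cases}
j(\nu)&\text{if }\mu_1+j(\nu)\equiv0\pmod p,\\
j(\nu)+1&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $s_i$ be the number of $p$-removable cells of $\mu$ below row $i$.
We claim that row $i$ contains a $p$-removable cell if and only if
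$p\nmid\mu_i+s_i$. This is clear if $\mu_i=0$, so assume $\mu_i>0$.

Number the cells of the $p$-rim $1,2,\dots$ along the path. The $p$-th
cells of segments are those whose number is divisible by $p$. From one
cell to the next, the column stays the same if the former cell is
$p$-removable, and it increases by one otherwise. Hence a cell $(i,c)$
of the $p$-rim has number $c+s_i$. This proves the claim when
$(i,\mu_i)$ is in the $p$-rim.

Otherwise, $(i,\mu_i)$ is among the cells skipped after a segment
whose $p$-th cell $(i',\mu_i)$ lies below it in the same column. Rows
$i,\dots,i'$ all end in this column and contain no $p$-removable cell.
So $\mu_i+s_i=\mu_i+s_{i'}$ is divisible by $p$, and the claim holds
again.

The claim computes $s_{i-1}$ from $\mu_i$ and $s_i$, starting with
$s_m=0$. Applying it to $\nu$ as well gives $s_1=j(\nu)$, and the
lemma is the case $i=1$.
\end{proof}

\subsection{The order of the pole}
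Let $\Lambda$ be the exterior algebra over $k$ on odd generators
$\xi_1,\dots,\xi_m,\eta_1,\dots,\eta_m$. Write $\xi$ for the column
$(\xi_i)$ and $\eta$ for the row $(\eta_i)$, and let $z$ be an even
variable. The matrix $I_m-z^{-1}\xi\eta$ is congruent to $I_m$ modulo
nilpotents, so it has a Gauss decomposition over $\Lambda[z^{-1}]$.

\begin{proposition}\label{prop:pole}
For every partition $\mu=(\mu_1,\dots,\mu_m)$, the element
\[
F_\mu(z):=f_\mu(I_m-z^{-1}\xi\eta)\in\Lambda[z^{-1}]
\]
has degree exactly $j(\mu)$ in $z^{-1}$.
\end{proposition}

\begin{proof}
We use induction on $m$, starting from $F_\emptyset=1$. Let
$\nu,\xi',\eta'$ be obtained from $\mu,\xi,\eta$ by deleting the first
entries, and put $\theta=\xi_1\eta_1=-\eta_1\xi_1$, so that
$\theta^2=0$. The first pivot is $1-\theta z^{-1}$. By (G2), the
others are the pivots of
\begin{align*}
&I_{m-1}-z^{-1}\xi'\eta'
 -z^{-2}\,\xi'\eta_1(1-\theta z^{-1})^{-1}\xi_1\eta'\\
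&\qquad=I_{m-1}-z^{-1}(1-\theta z^{-1})\,\xi'\eta'.
\end{align*}
By induction,
$f_\nu(I_{m-1}-z^{-1}\xi'\eta')=\sum_{s=0}^{j(\nu)}c_sz^{-s}$, where
$c_{j(\nu)}\ne0$ and the $c_s$ do not involve $\xi_1$ or $\eta_1$.
Substituting $z^{-1}(1-\theta z^{-1})$ for $z^{-1}$, we obtain
\begin{align*}
F_\mu(z)&=\sum_{s=0}^{j(\nu)}c_sz^{-s}(1-\theta z^{-1})^{\mu_1+s}\\
&=\sum_{s=0}^{j(\nu)}c_sz^{-s}
-\theta\sum_{s=0}^{j(\nu)}(\mu_1+s)\,c_sz^{-s-1}.
\end{align*}
There is no cancellation between the last two sums. So the degree is
$j(\nu)$ if $\mu_1+j(\nu)$ is zero in $k$, and it is $j(\nu)+1$
otherwise. By Lemma~\ref{lem:j}, it equals $j(\mu)$.
\end{proof}

For example, for $m=2$ and $\theta_i=\xi_i\eta_i$ we have
\[
F_\mu(z)=1-(\mu_1\theta_1+\mu_2\theta_2)z^{-1}
+(\mu_1+1)\mu_2\,\theta_1\theta_2z^{-2}.
\]
The last term vanishes for $\mu=(p-1,1)$, in agreement with
$j(p-1,1)=1$.

\section{Classification of the simple modules}\label{sec:classif}

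\subsection{The classification}
We keep the assumption $n,\ell\ge1$.

\begin{theorem}[Shu--Wang]\label{th:main}
The simple $SpO(2n|\ell)$-modules are, up to isomorphism and without
repetition, the modules $L(\la)$ for those $\la\in X(T)$ which satisfy
$\la_{-n}\ge\dots\ge\la_{-1}\ge0$ together with the following
conditions.
\begin{enumerate}
\item If $\ell=2m+1$:
\[
\la_1\ge\dots\ge\la_m\ge0,\qquad j(\la_1,\dots,\la_m)\le\la_{-1}.
\]
\item If $\ell=2m$:
\[
\la_1\ge\dots\ge\la_{m-1}\ge|\la_m|,\qquad
j(\la_1,\dots,\la_{m-1},|\la_m|)\le\la_{-1}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem~5.3]{SW}, with the case $\ell=2$ included. That
case is treated separately in {\em loc. cit.}, relative to a different
Borel subgroup. The proof below also works in characteristic zero,
where the recursion in Lemma~\ref{lem:j}, read with $p=0$, defines
$j(\mu)$ to be the length of $\mu$.
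\end{remark}

Let $\cX^\dag(T)$ be the set of weights listed in the theorem. By
Proposition~\ref{prop:criterion}, we have to show that
\[
X^\dag(T)=\cX^\dag(T).
\]

We first dispose of the sign of $\la_m$ for $\ell=2m$. Interchanging
the two middle basis vectors, in positions $r$ and $r+1$, preserves
$\mathfrak J$ and so induces an automorphism $\sigma$ of $G$. For
$u\in U^+(A)$, the $(r+1,r+1)$-entry of the equation
$u^{st}\mathfrak Ju=\mathfrak J$ reads $2u_{r,r+1}=0$. Hence $\sigma$
preserves $U^+$, and likewise $U^-$. It also preserves $T$, and acts
on $X(T)$ by changing the sign of $\la_m$. Thus
$\varphi_\la\circ\sigma=\varphi_{\sigma\la}$, and by
Proposition~\ref{prop:criterion} the set $X^\dag(T)$ is stable under
this change of sign. So is $\cX^\dag(T)$. We may therefore consider
only weights with $\la_m\ge0$.

Next, for any $\ell$, the weights of a simple module are permuted by
the Weyl group of $Sp(2n)\times SO(\ell)$, so the lexicographically
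largest one is dominant. Consequently it suffices to compare
$X^\dag(T)$ and $\cX^\dag(T)$ on those $\la$ for which
{\em $\la^-$ and $\la^+$ are partitions}. We assume this from now on.
Then Proposition~\ref{prop:pole} says that
\begin{equation}\label{eq:key}
\la\in\cX^\dag(T)\iff z^{\la_{-1}}F_{\la^+}(z)\in\Lambda[z].
\end{equation}

\subsection{The inclusion $\cX^\dag(T)\subseteq X^\dag(T)$}
By \eqref{eq:corner} and Proposition~\ref{prop:criterion}, this
inclusion follows from the next statement.

\begin{proposition}\label{prop:poly}
If $\la\in\cX^\dag(T)$ and $\la^+$ is a partition, then $f_\la$ is a
polynomial function on $Mat_{n|m}$.
\end{proposition}

\begin{proof}
Let $x=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ be
the generic matrix, with $a$ of size $n$ and $d$ of size $m$. Then
$k[Mat_{n|m}]=S\otimes E$, where $S$ is the polynomial ring in the
entries of $a,d$ and $E$ is the exterior algebra on the entries of
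$b,c$. We compute in $K\otimes E$, where $K$ is the fraction field of
$S$. By (G2) and (G3),
\[
f_\la(x)=f_{\la^-}(a)\,f_{\la^+}(d-ca^{-1}b)
\in S[(\det a)^{-1}]\otimes E.
\]
Let $\cO$ be the localization of $S$ at the prime ideal $(\det a)$. By
unique factorization, $S[(\det a)^{-1}]\cap\cO=S$. Comparing
coefficients in a basis of $E$, we see that it suffices to prove that
$f_\la(x)$ lies in $R:=\cO\otimes E$.

All leading principal minors of $a$ and of $d$, except $\det a$, are
units in $\cO$. So the first $n-1$ pivots of $x$ are units in $\cO$,
and by (G2) the others are the pivots of a matrix
\[
\begin{bmatrix}w&b'\\c'&d'\end{bmatrix}\in Mat_{1|m}(R).
\]
Here $0\ne w\in\cO$ is the last pivot of $a$, and $d'\equiv d$ modulo
nilpotents. Hence $d'$ has a Gauss decomposition $d'=u^-tu^+$ over
$R$. The column $\tilde\xi=(u^-t)^{-1}c'$ and the row
$\tilde\eta=b'(u^+)^{-1}$ have odd entries in $R$, and
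\[
d'-c'w^{-1}b'=u^-t\,(I_m-w^{-1}\tilde\xi\tilde\eta)\,u^+.
\]
By (G1) and (G2), $f_\la(x)$ is a unit of $R$ times
\[
w^{\la_{-1}}f_{\la^+}(I_m-w^{-1}\tilde\xi\tilde\eta).
\]
This is the value of $z^{\la_{-1}}F_{\la^+}(z)$ at
$(z,\xi,\eta)=(w,\tilde\xi,\tilde\eta)$, and it lies in $R$ by
\eqref{eq:key}.
\end{proof}

\subsection{The inverse inclusion $X^\dag(T)\subseteq\cX^\dag(T)$}
We evaluate $\varphi_\la$ at one point of $G(\Lambda[z])$. Let $s$ act
by
\[
\begin{bmatrix}z-\eta\xi&-1\\1&0\end{bmatrix}
\]
on the span of the $n$-th basis vector and the $n$-th basis vector
from the end, and let it fix the other basis vectors. These two
vectors span a symplectic plane and the determinant is $1$, so
$s\in G(\Lambda[z])$. Using blocks of sizes $n-1,1,m$, put
\[
x=\begin{bmatrix}I_{n-1}&0&0\\0&1&\eta\\0&0&I_m\end{bmatrix},\qquad
y=\begin{bmatrix}I_{n-1}&0&0\\0&1&0\\0&\xi&I_m\end{bmatrix},
\]
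and let $g=\hat x\,s\,\hat y\in G(\Lambda[z])$. By \eqref{eq:levi},
\[
\kappa(g)=x\,\diag(I_{n-1},\,z-\eta\xi,\,I_m)\,y
=\begin{bmatrix}I_{n-1}&0&0\\0&z&\eta\\0&\xi&I_m\end{bmatrix}.
\]
Modulo nilpotents we have $g\equiv s$ and $h(g)\equiv z$. So $g$ lies
in $\Omega(\Lambda[z,z^{-1}])$, and \eqref{eq:corner} and (G2) give
\[
\varphi_\la(g)=z^{\la_{-1}}F_{\la^+}(z).
\]
If $\la\in X^\dag(T)$, then $\varphi_\la\in k[G]$, so its value at
$g\in G(\Lambda[z])$ lies in $\Lambda[z]$. By \eqref{eq:key}, we get
$\la\in\cX^\dag(T)$. This completes the proof of
Theorem~\ref{th:main}. \qed

\begin{remark}
The corner map $\kappa$ accounts for the coincidence observed in
\cite[Remark~5.5]{SW}. A $GL(n|m)$-module is polynomial if its matrix
coefficients lie in the subcoalgebra $k[Mat_{n|m}]$ of $k[GL(n|m)]$.
The proof of Proposition~\ref{prop:criterion} applies to $GL(n|m)$,
and shows that $\la$ is the highest weight of a simple polynomial
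module if and only if $f_\la\in k[Mat_{n|m}]$. For $G=SpO(2n|2m+1)$
and any $\la\in X(T)$, we have proved
\[
\la\in\cX^\dag(T)\ \Rightarrow\ f_\la\in k[Mat_{n|m}]
\ \Rightarrow\ f_\la\circ\kappa\in k[G]
\ \Rightarrow\ \la\in\cX^\dag(T).
\]
So the three conditions are equivalent, and the classification of the
simple polynomial $GL(n|m)$-modules in \cite{BKu} follows as well.
\end{remark}

\end{document}
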